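\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\lc}{\lesssim}

\title[Maxima of Mikhlin-H\"ormander multipliers]
{A short proof of the $\sqrt{\log N}$ bound for \\ maxima of Mikhlin-H\"ormander multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grafakos, Honz\'\i k and Seeger showed that the maximum of $N$ Mikhlin-H\"ormander
multiplier operators has $L^p$ norm $O(\sqrt{\log(N+1)})$. We give a short proof,
under their hypotheses, which uses neither martingales nor good-$\lambda$
inequalities. The main step is a recursion based on a two-point inequality in
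$\ell^q$. Their theorem on dilations of one multiplier also follows, with less
smoothness assumed.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

For a bounded function $m$ on $\R^d$ and $f\in\cS$ let $T_mf=\cF^{-1}[m\widehat f]$.
We consider the two maximal functions
\[
\max_{1\le i\le N}|T_{m_i}f|\qquad\text{and}\qquad
\cM_mf=\sup_{t>0}|T_{m(t\cdot)}f|,
\]
for symbols which satisfy uniform Mikhlin-H\"ormander conditions.

Christ, Grafakos, Honz\'\i k and Seeger \cite{CGHS} found that the $L^p$ operator
norm of the first one is $O(\log(N+1))$ and can be as large as
$c\sqrt{\log(N+1)}$. The matching upper bound is due to Grafakos, Honz\'\i k and
Seeger \cite{GHS}. Their proof applies the good-$\lambda$ inequality of Chang,
Wilson and Wolff \cite{CWW} to each $T_{m_i}f$. It then needs a comparison of dyadic
martingale differences with smooth frequency projections, and a separate estimate
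for the initial term of the martingale. The same method was later used in
\cite{D}, \cite{DDP}, \cite{CLWY}. Our purpose is to give a proof in which none of
these steps occurs.

We use the smoothness condition of \cite{GHS}. Fix $\phi\in C_c^\infty$ supported in
$\{1/2<|\xi|<2\}$, with $\sum_{k\in\Z}\phi(2^{-k}\xi)=1$ for $\xi\ne0$. Fix an even
$\eta_0\in C^\infty_c$ which is supported in $\{|x|\le1\}$ and equal to $1$ on
$\{|x|\le 1/2\}$. For $\ell\ge1$ put
$\eta_\ell=\eta_0(2^{-\ell}\cdot)-\eta_0(2^{1-\ell}\cdot)$. Define
\[
\|\kappa\|_{(r)}=\sum_{\ell\ge0}2^{\ell d/r}\|\eta_\ell\kappa\|_{r'},
\qquad
\|m\|_{Y(r',d/r)}=\sup_{k\in\Z}\big\|\cF^{-1}[\phi\, m(2^k\cdot)]\big\|_{(r)}.
\]
H\"older's inequality gives $\|\kappa\|_1\lc\|\kappa\|_{(r)}$, so a symbol with finite
$Y(r',d/r)$ norm is bounded, and continuous away from the origin.

\begin{thm}[\cite{GHS}]\label{Thm1}
Let $1\le r<2$ and $r<p<\infty$. If $\|m_i\|_{Y(r',d/r)}\le B$ for $i=1,\dots,N$, then
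\[
\Big\|\max_{1\le i\le N}|T_{m_i}f|\Big\|_p\le C_{p,r}\,B\sqrt{\log(N+1)}\,\|f\|_p .
\]
\end{thm}

\noindent{\it Remark.} By the Hausdorff-Young inequality, the hypothesis holds with
$B\lc\sup_{i,k}\|\phi\, m_i(2^k\cdot)\|_{B^r_{d/r,1}}$. Thus the Besov space version in
\cite{GHS} is included.

\medskip

In the second theorem $L^s_\alpha$ is the Bessel potential space, and
$\omega^*(0)\ge\omega^*(1)\ge\cdots$ is the nonincreasing rearrangement of
$\omega:\Z\to[0,\infty)$.

\begin{thm}\label{Thm2}
Let $1\le s\le2$ and $\alpha>d/s$. Assume that
$\|\phi\, m(2^k\cdot)\|_{L^s_\alpha}\le\omega(k)$ for $k\in\Z$, where
\begin{equation}\label{omega}
\omega^*(0)+\sum_{l\ge2}\frac{\omega^*(l)}{l\sqrt{\log l}}<\infty .
\end{equation}
Then $\cM_m$ is bounded on $L^p$ whenever $1<p<\infty$ and $p\ge s$. For $s=1$ it is
also bounded from $L^1$ to $L^{1,\infty}$ and from $H^1$ to $L^1$.
\end{thm}

This contains the theorem on dilations in \cite{GHS}. There $s=\min\{p,2\}$, and the
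condition $\alpha>d/s$ is shown to suffice for dyadic $t$; for the supremum over all
$t>0$ an additional $\min\{1/p,1/p'\}$ derivatives are assumed.

To prove Theorem \ref{Thm1} we replace the maximum by the norm of $\ell^q_N$, with
$q\approx\log N$. We then show that Littlewood-Paley pieces with values in
$\ell^q_N$ can be summed at the cost of a factor $\sqrt q$ (Lemma \ref{synthesis}).
Calder\'on-Zygmund theory reduces this to $L^2$, where it follows from an induction
of a few lines.

Inequalities like Lemma \ref{synthesis} are known. For continuous square functions
they express the fact that martingale type $2$ implies Lusin type $2$. This is due to
Xu \cite{X1} and Mart\'\i nez, Torrea and Xu \cite{MTX}, who also use
Calder\'on-Zygmund theory to change the exponent; see \cite{HN}, \cite{X2} for the
constants. Those arguments go through martingales and we do not use their results.
The idea of telescoping a two-point inequality is found in Pisier's work on
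martingales \cite{P}, and, for averages of a contraction, in Austin, Naor and Tessera
\cite[Lemma 3.1]{ANT}. From \cite{GHS} we keep the single scale estimate
(Lemma \ref{pointwise}, reproved below) and its combination with the Fefferman-Stein
inequality. What we add is the recursion \eqref{recursion} and its application to the
maximal problem.

The $L^2$ estimate is in \S\ref{model}. In \S\ref{proof1} we derive Theorem
\ref{Thm1} from two lemmas, which are proved in \S\ref{lemmas}. Theorem \ref{Thm2} is
proved in \S\ref{dilations}, and \S\ref{open} recalls two questions. Implicit
constants may depend on $d,p,r,s,\alpha$ and the cutoff functions, but never on $N$
or $q$.

\section{A model case in $L^2$}\label{model}

Let $2\le q<\infty$, and write $|v|_q=(\sum_{i=1}^N|v_i|^q)^{1/q}$ for $v\in\C^N$. We
start with a well known substitute for the parallelogram law (see \cite{BCL}).

\begin{lem}\label{twopoint}
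For $u,v\in\C^N$,
\begin{equation}\label{smooth}
\tfrac12|u+v|_q^2+\tfrac12|u-v|_q^2\le|u|_q^2+(q-1)|v|_q^2 .
\end{equation}
\end{lem}

\begin{proof}
It is enough to show that $h(t)=|u+tv|_q^2$ satisfies $h''\le2(q-1)|v|_q^2$ on $\R$.
If $h(t_0)=0$ for some $t_0$, then $h(t)=(t-t_0)^2|v|_q^2$ and this is clear.
Otherwise $g(t)=\sum_i|u_i+tv_i|^q$ is a positive $C^2$ function, and by H\"older's
inequality
\[
g''\le q(q-1)\sum_i|u_i+tv_i|^{q-2}|v_i|^2\le q(q-1)\,g^{1-2/q}\,|v|_q^2 .
\]
Since $h=g^{2/q}$ and $2/q\le1$, we get
$h''\le\frac2q\,g^{2/q-1}g''\le2(q-1)|v|_q^2$.
\end{proof}

Iteration of \eqref{smooth} bounds the mean square norm of a Rademacher sum
$\sum_k\pm v_k$ by $(q-1)\sum_k|v_k|_q^2$. The same induction works for the
differences of a suitable approximate identity. Define $P_k$ by
\[
\widehat{P_kf}(\xi)=(1+2^{-k}|\xi|)^{-1}\widehat f(\xi).
\]
The formula $(1+|\xi|)^{-1}=\int_0^\infty e^{-t}e^{-t|\xi|}\,dt$ shows that the kernel
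of $P_k$ is an average of Poisson kernels, hence a probability density. So $P_k$ is a
contraction on $L^2(\R^d;\ell^q_N)$. Multiplying the symbols gives the resolvent
identity
\begin{equation}\label{resolvent}
P_kP_{k-1}=2P_{k-1}-P_k .
\end{equation}

\begin{prop}\label{L2}
Let $\|\cdot\|$ be the norm of $L^2(\R^d;\ell^q_N)$. For any $G_a,\dots,G_b$ in this
space,
\[
\Big\|\sum_{k=a}^b(P_k-P_{k-1})G_k\Big\|^2\le(q-1)\sum_{k=a}^b\|G_k\|^2 .
\]
\end{prop}

\begin{proof}
Put $U_{a-1}=0$ and
\begin{equation}\label{recursion}
U_k=\tfrac12(U_{k-1}+G_k)+\tfrac12P_{k-1}(U_{k-1}-G_k),\qquad a\le k\le b .
\end{equation}
By \eqref{resolvent},
\[
P_kU_k=P_{k-1}U_{k-1}+(P_k-P_{k-1})G_k ,
\]
so the sum to be estimated equals $P_bU_b$, and its norm is at most $\|U_b\|$. Now use
the convexity of $\|\cdot\|^2$, the contractivity of $P_{k-1}$, and \eqref{smooth}
integrated over $\R^d$:
\[
\|U_k\|^2\le\tfrac12\|U_{k-1}+G_k\|^2+\tfrac12\|U_{k-1}-G_k\|^2
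\le\|U_{k-1}\|^2+(q-1)\|G_k\|^2 .
\]
Summation in $k$ finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{Thm1}}\label{proof1}

Fix $\psi\in C_c^\infty(\R^d\setminus\{0\})$ with $\psi=1$ on
$\mathcal A=\{1/4\le|\xi|\le4\}$, and let $L_k=T_{\psi(2^{-k}\cdot)}$. Let $M$ be the
Hardy-Littlewood maximal operator and $M_rg=(M|g|^r)^{1/r}$. We rely on two textbook
facts; see \cite[Chapters 5 and 6]{G}.

\smallskip

(A) The Littlewood-Paley inequality says that $f\mapsto(L_kf)_k$ is bounded from $L^p$
to $L^p(\ell^2)$ for $1<p<\infty$. The Fefferman-Stein inequality \cite{FS} says that
$M$ is bounded on $L^a(\ell^b)$ for $1<a,b<\infty$. With $a=p/r$ and $b=2/r$ they give
\begin{equation}\label{FS}
\Big\|\Big(\sum_{k\in\Z}(M_rL_kf)^2\Big)^{1/2}\Big\|_p\lc\|f\|_p,
\qquad 1\le r<2,\quad r<p<\infty .
\end{equation}

(B) The vector-valued Calder\'on-Zygmund theorem (\cite{BCP}, \cite{RRT}). Let $E_1,E_2$
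be finite dimensional normed spaces and let $K:\R^d\to\mathcal L(E_1,E_2)$ be
integrable. Suppose that convolution with $K$ maps $L^2(E_1)$ to $L^2(E_2)$ with norm
at most $A$, and that
\[
\sup_{y\ne0}\int_{|x|>2|y|}\|K(x-y)-K(x)\|\,dx\le A .
\]
Then it maps $L^p(E_1)$ to $L^p(E_2)$ with norm at most $C_{p,d}A$, for $1<p<\infty$.
If $E_1=\C$, it also maps $L^1$ to $L^{1,\infty}(E_2)$ and $H^1$ to $L^1(E_2)$ with
norm at most $C_dA$. The constants do not depend on $E_1$, $E_2$.

\smallskip

The following two lemmas are proved in \S\ref{lemmas}.

\begin{lem}\label{synthesis}
Let $1<p<\infty$ and $2\le q<\infty$. For every finite sequence of functions
$F_k\in L^p(\R^d;\ell^q_N)$,
\[
\Big\|\,\Big|\sum_kL_kF_k\Big|_q\Big\|_p
\lc\sqrt q\,\Big\|\Big(\sum_k|F_k|_q^2\Big)^{1/2}\Big\|_p .
\]
\end{lem}

\begin{lem}\label{pointwise}
For $r\ge1$ and $k\in\Z$ we have
$|2^{kd}\kappa(2^k\cdot)*g|\lc\|\kappa\|_{(r)}\,M_rg$ pointwise.
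\end{lem}

They combine to give an estimate from which both theorems follow.

\begin{prop}\label{main}
Let $1\le r<2$, $r<p<\infty$ and $2\le q<\infty$. For $i$ in a countable set $I$ let
$m_i=\sum_{k\in\Z}\widehat\kappa_{i,k}(2^{-k}\cdot)$, where each $\widehat\kappa_{i,k}$ is
supported in $\mathcal A$ and
\[
\beta:=\sup_{k\in\Z}\Big(\sum_{i\in I}\|\kappa_{i,k}\|_{(r)}^q\Big)^{1/q}<\infty .
\]
Then, for $f\in\cS$,
\[
\Big\|\Big(\sum_{i\in I}|T_{m_i}f|^q\Big)^{1/q}\Big\|_p\lc\sqrt q\,\beta\,\|f\|_p .
\]
\end{prop}

\begin{proof}
By monotone convergence we may take $I=\{1,\dots,N\}$. The series for $m_i$ converges
boundedly and $\widehat f\in L^1$, so by Fatou's lemma we may also assume that only
finitely many $k$ occur. Put
\[
F_k=\big(2^{kd}\kappa_{i,k}(2^k\cdot)*L_kf\big)_{i\in I}.
\]
Since $\psi=1$ on $\mathcal A$, we have $(T_{m_i}f)_{i\in I}=\sum_kL_kF_k$. Lemma
\ref{pointwise} gives $|F_k|_q\lc\beta\,M_rL_kf$. Now apply Lemma \ref{synthesis} and
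then \eqref{FS}.
\end{proof}

For Theorem \ref{Thm1} take $\widehat\kappa_{i,k}=\phi\,m_i(2^k\cdot)$ and $q=2+\log N$.
Then $\beta\le N^{1/q}B\le eB$ and $q\lc\log(N+1)$, and the maximum is dominated by
the $\ell^q$ norm. \qed

\section{Proofs of the two lemmas}\label{lemmas}

\begin{proof}[Proof of Lemma \ref{synthesis}]
Let first $p=2$. The symbol of $P_0-P_{-1}$ is $|\xi|(1+|\xi|)^{-1}(1+2|\xi|)^{-1}$,
which is smooth and positive away from the origin. Dividing $\psi$ by it we obtain
$\theta\in C_c^\infty$ with
\[
L_k=(P_k-P_{k-1})\,T_{\theta(2^{-k}\cdot)} .
\]
On $L^2(\R^d;\ell^q_N)$ the last factor has norm at most $\|\cF^{-1}\theta\|_1$. So the
case $p=2$ follows from Proposition \ref{L2} with $G_k=T_{\theta(2^{-k}\cdot)}F_k$.

For other $p$, note that $(F_k)\mapsto\sum_kL_kF_k$ is convolution with the kernel
\[
K(x):\ell^2(\ell^q_N)\to\ell^q_N,\qquad
K(x)(v_k)_k=\sum_k2^{kd}\Psi(2^kx)\,v_k ,
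\]
where $\Psi=\cF^{-1}\psi\in\cS$. By the triangle inequality,
\[
\|\nabla K(x)\|\lc\sum_{k\in\Z}2^{k(d+1)}|\nabla\Psi(2^kx)|\lc|x|^{-d-1}.
\]
Hence (B) applies with $A\lc\sqrt q$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{pointwise}]
This is the argument of \cite[\S4]{GHS}. The functions $\eta_\ell$ sum to $1$ and
$\eta_\ell$ vanishes for $|y|>2^\ell$. By H\"older's inequality,
\begin{align*}
\Big|\int\kappa(y)g(x-2^{-k}y)\,dy\Big|
&\le\sum_{\ell\ge0}\|\eta_\ell\kappa\|_{r'}
\Big(\int_{|y|\le2^\ell}|g(x-2^{-k}y)|^r\,dy\Big)^{1/r}\\
&\lc\sum_{\ell\ge0}2^{\ell d/r}\|\eta_\ell\kappa\|_{r'}\,M_rg(x).\qedhere
\end{align*}
\end{proof}

The proof of Theorem \ref{Thm1} is now complete.

\section{Dilations of a single multiplier}\label{dilations}

We prove Theorem \ref{Thm2}. Proposition \ref{main} allows infinitely many
multipliers, so the tiling lemma of \cite{CGHS} that is used in \cite{GHS} will not be
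needed.

If $s=1$ let $r=1$; otherwise choose $1\le r<s$ with $\alpha>d/r$. In both cases $r<2$
and $r<p$. Fix $0<\delta<1$ with $\alpha-\delta>d/r$. Let $w(x)=1+|x|$ and
$\kappa_k=\cF^{-1}[\phi\,m(2^k\cdot)]$.

The Hausdorff-Young inequality gives $\|w^\alpha\kappa_k\|_{s'}\lc\omega(k)$. We have
$\kappa_k=\kappa_k*\Psi$, $w(x)\le w(x-y)w(y)$ and $r'\ge s'$, so Young's inequality
yields
\begin{equation}\label{weighted}
\|w^\alpha\kappa_k\|_{r'}+\|w^\alpha\nabla\kappa_k\|_{r'}\lc\omega(k).
\end{equation}
Write $\kappa^\tau=\tau^{-d}\kappa(\cdot/\tau)$, so that
$\partial_\tau\kappa^\tau=-\tau^{-1}(d\,\kappa+x\cdot\nabla\kappa)^\tau$. For
$\sigma,\tau\in[1,2]$ it follows from \eqref{weighted} that
\[
\|w^\alpha(\kappa_k^\tau-\kappa_k^\sigma)\|_{r'}\lc\omega(k),\qquad
\|w^{\alpha-1}(\kappa_k^\tau-\kappa_k^\sigma)\|_{r'}\lc|\tau-\sigma|\,\omega(k).
\]
Since $\alpha-\delta>d/r$, we have
$\|\kappa\|_{(r)}\lc\|w^{\alpha-\delta}\kappa\|_{r'}$ for every $\kappa$. Thus, by
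H\"older's inequality,
\begin{equation}\label{holder}
\|\kappa_k\|_{(r)}\lc\omega(k),\qquad
\|\kappa_k^\tau-\kappa_k^\sigma\|_{(r)}\lc|\tau-\sigma|^\delta\omega(k).
\end{equation}

For $J\subset\Z$ let $m_J=\sum_{k\in J}\widehat\kappa_k(2^{-k}\cdot)$. We claim that
\begin{equation}\label{block}
\|\cM_{m_J}f\|_p\lc\sqrt q\,\|\omega\|_{\ell^q(J)}\|f\|_p,\qquad 2/\delta\le q<\infty .
\end{equation}
Put $u(t)=T_{m_J(t\cdot)}f$ and $\tau_{n,\nu}=1+\nu2^{-n}$. At each point of $\R^d$, $u(t)$
is continuous in $t$. Writing $t=2^a\tau$ and expanding $\tau\in[1,2)$ in base two, we
get
\[
\sup_{t>0}|u(t)|\le\sup_{a\in\Z}|u(2^a)|+\sum_{n\ge1}\
\sup_{a\in\Z,\ 0\le\nu<2^n}|u(2^a\tau_{n,\nu+1})-u(2^a\tau_{n,\nu})| .
\]
For $1\le\tau\le2$,
\[
m_J(2^a\tau\xi)=\sum_{k:\,k+a\in J}\widehat{\kappa^\tau_{k+a}}(2^{-k}\xi),
\]
and each $\widehat{\kappa^\tau_{k+a}}$ is supported in $\mathcal A$. So Proposition
\ref{main} applies to each supremum on the right, with index $a$ or $(a,\nu)$. By
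\eqref{holder}, the first one has $\beta\lc\|\omega\|_{\ell^q(J)}$, and the $n$th term
of the series has
\[
\beta\lc2^{n/q}2^{-n\delta}\|\omega\|_{\ell^q(J)}\le2^{-n\delta/2}\|\omega\|_{\ell^q(J)} .
\]
Summing in $n$ proves \eqref{block}.

We now group the scales as in \cite{CGHS}, \cite{GHS}. By \eqref{omega},
$\omega^*(l)\to0$, so the support of $\omega$ can be listed as $k_0,k_1,\dots$ with
$\omega(k_l)=\omega^*(l)$. Let $J_0=\{k_l:l<4\}$ and
$J_j=\{k_l:2^{2^j}\le l<2^{2^{j+1}}\}$ for $j\ge1$. Apply \eqref{block} to $J_j$ with
$q=2^{j+1}/\delta$. Since $(\#J_j)^{1/q}\le2$, we obtain
\[
\|\cM_mf\|_p\le\sum_{j\ge0}\|\cM_{m_{J_j}}f\|_p
\lc\Big(\omega^*(0)+\sum_{j\ge1}2^{j/2}\omega^*(2^{2^j})\Big)\|f\|_p .
\]
The series converges by \eqref{omega}, because the sum of $(l\sqrt{\log l})^{-1}$ over
$2^{2^{j-1}}<l\le2^{2^j}$ is at least $c\,2^{j/2}$.

It remains to treat the endpoint bounds for $s=r=1$. Let $J$ be finite and let $K$ be
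the convolution kernel of $T_{m_J}$. The argument just given, applied to the sets
$J_j\cap J$, bounds $\cM_{m_J}$ on $L^2$ uniformly in $J$. For $|x|>2|y|$,
\eqref{weighted} and $\alpha>d+\delta$ imply
\[
|K(x-y)-K(x)|\lc\omega^*(0)\sum_{k\in\Z}
\frac{2^{kd}\min\{1,2^k|y|\}}{(1+2^k|x|)^\alpha}
\lc\omega^*(0)\frac{|y|^\delta}{|x|^{d+\delta}} .
\]
The same bound holds for every dilate $K^t$. Hence, for any finite set
$D\subset(0,\infty)$, (B) applies to the kernel $(K^t)_{t\in D}$ with
$E_2=\ell^\infty(D)$, uniformly in $J$ and $D$. Let $J$ increase to $\Z$ and then let $D$
increase to the positive rationals. Fatou's lemma gives both endpoint bounds. \qed

\section{Two questions}\label{open}

The assumption $r<2$ entered only through \eqref{FS}, but there it is needed. So our
argument does not decide the question in \cite{GHS} whether the bound
$\sqrt{\log(N+1)}$ persists under the weaker smoothness conditions that correspond to
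$r>2$. It is also asked in \cite{GHS} whether, for smooth symbols, \eqref{omega} can be
relaxed to $\omega^*(l)\lc(\log(l+2))^{-1/2}$. Under that hypothesis \eqref{block}
bounds the operators $\cM_{m_{J_j}}$ uniformly in $j$, but it does not allow us to sum
them.

\end{document}
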